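\documentclass[english,prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}
\title{Exactly resonant phonon parametric down-conversion in a spherical Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that phonon parametric down-conversion in a spherical Bose-Einstein condensate needs neither a deformed trap nor a detuning. In the Thomas-Fermi limit we obtain every resonant three-phonon coupling as an explicit finite sum, and we find a selection rule that does not follow from rotation or parity. For the splitting of one phonon into two phonons of the same multiplet, we prove that the three rules together are necessary and sufficient. This gives the complete, infinite list of such channels. The lowest one converts the mode $(n=2,l=2)$ into two $l=6$ surface phonons. It is resonantly coupled to no further mode, and its gain is found in closed form. By contrast, the gravity-assisted channel studied previously has no resonant coupling below third order in the trap deformation.
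\end{abstract}

\maketitle

\emph{Introduction}.--
Spontaneous parametric down-conversion turns one photon into a correlated pair and is a basic resource of quantum optics~\cite{Burnham}. Its counterpart for the collective modes of a trapped Bose-Einstein condensate (BEC) is phonon parametric down-conversion (PPDC). Nonlinear mode mixing has been observed in anisotropic traps~\cite{Foot2000,Foot2001}, although parity forbids the direct process for the scissors modes involved~\cite{Foot2002}. Coupling coefficients have been calculated analytically for the quadrupolar modes~\cite{Dalfovo,Foot2002,Mizoguchi} and numerically for selected others~\cite{Morgan,McPeake}. The squeezing that follows from a given coefficient is also known~\cite{Foot2002,Rogel}. Surface modes have been amplified parametrically by an external modulation~\cite{Kwon}.

A spherical condensate is attractive for PPDC because its modes have sharp quantum numbers $(n,l,m)$. Gao \emph{et al.}~\cite{Gao} prepared one and reported the conversion of the mode $(2,1)$ into two monopole phonons $(1,0)$. That channel is detuned and forbidden by parity. They attributed it to a cubic deformation of the trap by gravity, and remarked that a frequency-matched coupling is hard to find in the ideal trap. To our knowledge it has remained open which PPDC channels the ideal sphere has, and how strong they are.

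In this letter, we answer both questions in the Thomas-Fermi limit. We derive the three-phonon coupling for arbitrary modes and find a new selection rule. We then classify all exactly resonant channels whose two daughters belong to one multiplet $(n,l)$. The main step is a proof that no further cancellation occurs at any quantum numbers. Finally we calculate the gain, and we apply the same method to the channel of Ref.~\cite{Gao}. All results are analytic.

\emph{Phonons of a spherical BEC}.--
Consider $N_0$ atoms of mass $M$ in a trap of frequency $\omega_0$, with chemical potential $\mu=M\omega_0^2R^2/2$. We measure length in units of the radius $R$ and time in units of $1/\omega_0$. The local interaction energy, in units of $2\mu$, is $h+\eta$, where $h=(1-r^2)/2$ is its equilibrium value. With the velocity potential $\phi$, the Gross-Pitaevskii equation without quantum pressure reads~\cite{Stringari}
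\begin{equation}\label{eq:hydro}
\begin{split}
\partial_t\eta-\mathcal{L}\phi&=-\nabla\cdot(\eta\nabla\phi),\\
\partial_t\phi+\eta&=-\tfrac12|\nabla\phi|^2,
\end{split}
\end{equation}
where $\mathcal{L}=-\nabla\cdot(h\nabla)$. The fields are smooth up to the moving edge of the cloud. The eigenfunctions of $\mathcal{L}$, orthonormal on the unit ball, are~\cite{Stringari}
\begin{equation}\label{eq:modes}
f_{nlm}=\sqrt{2D+3}\;r^lP_n^{(0,l+1/2)}(2r^2-1)\,Y_{lm},
\end{equation}
with $P_n^{(a,b)}$ a Jacobi polynomial and $D=2n+l$. The eigenvalues $\omega^2=2n^2+2nl+3n+l$ factorize as
\begin{equation}\label{eq:spectrum}
\omega^2+1=(2n+1)(n+l+1).
\end{equation}
The function $f_{nlm}$ is a polynomial of degree $D$ in the Cartesian coordinates. The modes of degree below $D$, including the constant, span all polynomials of degree below $D$. Hence $f_{nlm}$ is orthogonal to every such polynomial.

\emph{Three-phonon coupling}.--
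We expand $\eta=\sum_j\sqrt{\omega_j/2}\,a_jf_j+\text{c.c.}$ and $\phi=-i\sum_ja_jf_j/\sqrt{2\omega_j}+\text{c.c.}$ Quantization replaces $a_j$ by $\chi\hat b_j$, where $\hat b_j$ annihilates a phonon and $\chi=(2\pi\hbar\omega_0/15N_0\mu)^{1/2}$. For a resonant triad, $\omega_3=\omega_1+\omega_2$, Eq.~(\ref{eq:hydro}) gives the interaction $-\hbar\kappa\,\hat b_3^\dagger\hat b_1\hat b_2+\text{H.c.}$, with an extra factor $1/2$ if modes 1 and 2 coincide (see Supplementary Information). Here
\begin{equation}\label{eq:kappa}
\kappa=\frac{\omega_0\,\chi\,T}{\sqrt{8\omega_1\omega_2\omega_3}},\qquad T=\int d\bm r\,f_3^*\,W,
\end{equation}
and
\begin{equation}\label{eq:W}
\begin{split}
W={}&(\omega_1+\omega_2+\omega_3)\nabla f_1\cdot\nabla f_2\\
&+\omega_1f_1\nabla^2f_2+\omega_2f_2\nabla^2f_1 .
\end{split}
\end{equation}
Every term of $W$ contains two derivatives, so its degree is at most $D_1+D_2-2$. The coupling therefore vanishes unless
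\begin{equation}\label{eq:rule}
D_3\le D_1+D_2-2 .
\end{equation}
This degree rule is independent of the angular rules, and it holds at any strength of the interaction within the Thomas-Fermi limit. Vanishing couplings of a related kind are known for edge waves on a beach~\cite{Kirby} and for incompressible rotating stars~\cite{Schenk}.

One consequence is that a monopole phonon is never produced by a resonant three-phonon decay in the ideal trap. If mode 1 is the monopole, angular momentum requires $l_3=l_2$ and Eq.~(\ref{eq:rule}) requires $D_3\le D_2$. Then $\omega_3\le\omega_2$, which excludes resonance.

\emph{Resonant PPDC channels}.--
Let a pump $(n',l')$ of frequency $2\omega$ split into two daughters $(n,l)$ of frequency $\omega$, with any magnetic quantum numbers. By Eq.~(\ref{eq:spectrum}), resonance means
\begin{equation}\label{eq:dioph}
(2n'+1)(n'+l'+1)=4\omega^2+1 .
\end{equation}
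The possible pumps thus correspond to divisors of the integer $4\omega^2+1$. The coupling factorizes as
\begin{equation}\label{eq:twin}
\kappa=\omega_0\chi\,\frac{(2D+3)\sqrt{2D'+3}}{4\sqrt{\omega}}\;G\,C ,
\end{equation}
where $D'=2n'+l'$ and $G=\int d\Omega\,Y^*_{l'm'}Y_{lm_1}Y_{lm_2}$. The radial factor $C$ is a rational number, given by Eqs.~(\ref{eq:moment}) and (\ref{eq:C}) below. It is a sum of terms with alternating signs, so it could vanish by accident. Our main result is that it never does.

\emph{Theorem}. A channel $(n',l')\to2\times(n,l)$ that satisfies Eq.~(\ref{eq:dioph}) has a nonzero coupling if and only if
\begin{equation}\label{eq:iff}
l'\ \text{is even},\qquad l'\le2l,\qquad D'\le2D-2 .
\end{equation}
In that case $C>0$.

The proof is given in the Supplementary Information. We call a channel bright if it satisfies all three conditions, and dark if it violates only the last. Table~\ref{tab} lists the lowest ones. For surface daughters ($n=0$) the sum has a single term,
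\begin{equation}\label{eq:surface}
C=\frac{4\,p(p-1)\cdots(p-n')}{(p+l'+\frac32)_{n'}},\qquad p=l-\frac{l'}{2},
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$. These channels are the spherical analogue of the subharmonic excitation of edge waves~\cite{Guza}.

\begin{table}
\caption{All channels $(n',l')\to2\times(n,l)$ with daughter frequency $\omega^2\le20$ that are allowed by energy, parity and angular momentum.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\omega^2$ & pump & daughters & $2D-2-D'$ & $C$\\
\hline
6 & $(2,2)$ & $(0,6)$ & 4 & $960/323$\\
11 & $(2,6)$ & $(0,11)$ & 10 & $1792/341$\\
11 & $(4,0)$ & $(0,11)$ & 12 & $78848/13485$\\
11 & $(4,0)$ & $(1,2)$ & $-2$ & $0$ (dark)\\
16 & $(2,10)$ & $(0,16)$ & 16 & $352/47$\\
20 & $(4,4)$ & $(0,20)$ & 26 & $184320/17437$\\
20 & $(4,4)$ & $(1,5)$ & 0 & $10496/9177$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Both kinds of channel occur infinitely often. For integers $n,j\ge0$, not both zero, put
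\begin{equation}\label{eq:family}
\begin{split}
&l=n+1+j(4n+5),\\
&n'=2n+2,\qquad l'=2n-2+4j(2n+1).
\end{split}
\end{equation}
Substitution shows that Eq.~(\ref{eq:dioph}) and the first two conditions of Eq.~(\ref{eq:iff}) hold, and that $2D-2-D'=6j-2$. The channels with $j=0$ are dark and those with $j\ge1$ are bright. So there are infinitely many bright channels for every radial number $n$ of the daughters.

The first line of Table~\ref{tab},
\begin{equation}\label{eq:lowest}
(2,2)\to(0,6)+(0,6),\qquad\sqrt{24}=2\sqrt6,
\end{equation}
has the lowest pump frequency of all resonant triads with nonzero coupling, including those with unequal daughters. It is also closed: the resonant cubic interaction cannot transfer these phonons to any other mode (see Supplementary Information). The degree rule is essential here. Symmetry alone would allow the resonant leak $(2,2)+(0,6)\to(2,8)$, but this has $D_3=12>10$.

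\emph{Gain and pair entanglement}.--
Suppose that a pump with $m'=0$ displaces the edge of the cloud by $\delta R=\epsilon R\,L_{l'}(\cos\theta)\cos2\omega t$, where $L_{l'}$ is a Legendre polynomial and $4\omega^2\epsilon\ll1$. A perturbing potential excites this mode through its overlap with $f_{n'l'0}$, so it must contain terms of degree at least $D'$. For the mode $(2,2)$ a modulated $z^6$ term is sufficient. While the pump is undepleted, the daughters in the rotating frame evolve as
\begin{equation}\label{eq:squeeze}
\hat b_m(t)=\hat b_m\cosh\Gamma_mt+e^{i\vartheta_m}\hat b_{-m}^\dagger\sinh\Gamma_mt ,
\end{equation}
with a constant phase $\vartheta_m$. Restoring $\omega_0$, Eq.~(\ref{eq:twin}) gives the gain
\begin{equation}\label{eq:gain}
\Gamma_m=\frac{(2D+3)\,C}{8\omega}\left|\int d\Omega\,|Y_{lm}|^2L_{l'}\right|\epsilon\,\omega_0 .
\end{equation}
It does not depend on the atom number. For the channel (\ref{eq:lowest}) the angular integral equals $(14-m^2)/55$, so
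\begin{equation}
\Gamma_m=\frac{360\,|14-m^2|}{3553\sqrt6}\,\epsilon\,\omega_0 .
\end{equation}
The counter-rotating pair $m=\pm6$ grows fastest, with $\Gamma_6\approx0.910\,\epsilon\omega_0$ and $|\kappa|\approx4.50\,\omega_0(\hbar\omega_0/N_0\mu)^{1/2}$. For the isotropic pump $(4,0)$, all 23 substates of $(0,11)$ have the same gain $\Gamma\approx5.51\,\epsilon\omega_0$, and each pair is created as a rotational singlet.

The rest is the standard theory of a parametric amplifier~\cite{Foot2002,Rogel}. Starting from the vacuum, each daughter mode contains $\sinh^2\Gamma_mt$ phonons, so no classical seed is needed. For $m\ne0$ the modes $\pm m$ are two-mode squeezed. Let their amplitudes decay at a rate $\gamma$ into a bath of occupation $\bar n$. The squeezed variance $V$, normalized to one in the vacuum, obeys $\dot V=-2(\Gamma_m+\gamma)V+2\gamma(2\bar n+1)$. It tends to a value below one, which certifies entanglement~\cite{Duan}, exactly when $\Gamma_m>2\bar n\gamma$.

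\emph{Gravity-assisted channel}.--
We now add the deformation of Ref.~\cite{Gao}, $h\to h-\lambda z^3$, with $\lambda$ dimensionless. For $(2,1)\to2\times(1,0)$ the degree rule is violated by three units, since $D'=5$ and $2D-2=2$. One power of $\lambda$ repairs the parity but cannot repair the degree. With $\Delta=\omega_3-2\omega_1$, we find (see Supplementary Information)
\begin{equation}\label{eq:gravity}
T=O(\lambda^3),\qquad T'=T+O(\lambda\Delta),
\end{equation}
where $T$ and $T'$ are the coefficients in the equations for the pump and for the monopole. The first-order coupling is thus proportional to the detuning. A pump driven at $2\omega_1$ has an amplitude proportional to $1/\Delta$, and the two factors cancel. At this order the closeness of $\sqrt{19}$ to $2\sqrt5$ gives no resonant enhancement. This statement concerns weak deformation in the Thomas-Fermi limit, and we do not attempt to model the signal measured in Ref.~\cite{Gao}.

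\emph{Conclusion}.--
An ideal spherical condensate has infinitely many exactly resonant PPDC channels. For daughters in one multiplet we have determined all of them, together with their couplings. For daughters in different multiplets our formula decides each case, but we have not proved that the selection rules are sufficient. The results hold to cubic order in the amplitudes and to leading order in the Thomas-Fermi limit. Quantum pressure shifts the frequencies and can give dark channels a weak coupling. The shifts vanish as $\mu/\hbar\omega_0\to\infty$~\cite{Fetter}, but are appreciable for surface modes in small clouds~\cite{McPeake}. A mismatch $\delta$ lowers the gain to $(\Gamma_m^2-\delta^2/4)^{1/2}$. Large and cold condensates are therefore the natural setting in which to use the channel (\ref{eq:lowest}) as a source of entangled phonons.

\newpage
\begin{widetext}
\appendix
\section*{SUPPLEMENTARY INFORMATION}

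\subsection*{Deriving the three-phonon coupling}

The unit of energy in Eq.~(\ref{eq:hydro}) is $E_u=(2\mu)^2R^3/g$, where $g$ is the interaction constant. Since $N_0=(2\mu R^3/g)\int h\,d\bm r$ and $\int h\,d\bm r=4\pi/15$, we have $E_u=15N_0\mu/2\pi$. The quadratic energy is
\begin{equation}
\frac{E_u}{2}\int d\bm r\,(h|\nabla\phi|^2+\eta^2)=E_u\sum_j\omega_j|a_j|^2 ,
\end{equation}
which fixes $\chi^2=\hbar\omega_0/E_u$.

In this subsection we use real mode functions. Complex ones follow by linearity. The amplitudes are $a_j=\int d\bm r\,f_j\,(\eta/\sqrt{2\omega_j}+i\sqrt{\omega_j/2}\,\phi)$, and Eq.~(\ref{eq:hydro}) gives
\begin{equation}\label{eq:aj}
\dot a_j+i\omega_ja_j=-\int d\bm r\,f_j\left[\frac{\nabla\cdot(\eta\nabla\phi)}{\sqrt{2\omega_j}}+\frac i2\sqrt{\frac{\omega_j}{2}}\,|\nabla\phi|^2\right].
\end{equation}
The coefficient of $a_1a_2$ in $\eta\nabla\phi$ is $-i(\omega_1f_1\nabla f_2+\omega_2f_2\nabla f_1)/(2\sqrt{\omega_1\omega_2})$. In $|\nabla\phi|^2$ it is $-\nabla f_1\cdot\nabla f_2/\sqrt{\omega_1\omega_2}$. We keep the term $a_1a_2$ for $j=3$, and in the same way the term $a_3a_2^*$ for $j=1$:
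\begin{equation}
\dot a_3+i\omega_3a_3=\frac{iT\,a_1a_2}{\sqrt{8\omega_1\omega_2\omega_3}},\qquad
\dot a_1+i\omega_1a_1=\frac{iT'\,a_3a_2^*}{\sqrt{8\omega_1\omega_2\omega_3}},
\end{equation}
\begin{align}
T&=\int d\bm r\,f_3\left[\nabla\cdot(\omega_1f_1\nabla f_2+\omega_2f_2\nabla f_1)+\omega_3\nabla f_1\cdot\nabla f_2\right],\\
T'&=-\int d\bm r\,f_1\left[\nabla\cdot(\omega_3f_3\nabla f_2-\omega_2f_2\nabla f_3)+\omega_1\nabla f_2\cdot\nabla f_3\right].
\end{align}
The first bracket is the function $W$ of Eq.~(\ref{eq:W}).

On the edge $h=0$, the eigenvalue equation reduces to $|\nabla h|\,\partial_nf_j=\omega_j^2f_j$, with $\partial_n$ the outward derivative. Define $S=\oint dA\,f_1f_2f_3/|\nabla h|$ and $I_1=\int d\bm r\,f_1\nabla f_2\cdot\nabla f_3$, with $I_2$ and $I_3$ defined cyclically. Integration by parts gives
\begin{equation}\label{eq:parts}
T=\omega_1\omega_2(\omega_1+\omega_2)S+\omega_3I_3-\omega_1I_1-\omega_2I_2,\qquad
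T'=\omega_2\omega_3(\omega_3-\omega_2)S+\omega_3I_3-\omega_1I_1-\omega_2I_2 .
\end{equation}
Therefore
\begin{equation}\label{eq:recip}
T'-T=\omega_2(\omega_1+\omega_3)(\omega_3-\omega_1-\omega_2)\,S .
\end{equation}
At resonance $T'=T$, and the same holds for the equation of $a_2$. All three equations then follow from one cubic Hamiltonian, whose quantized form is the interaction stated above Eq.~(\ref{eq:kappa}). The term with $S$ accounts for the motion of the edge. It would be missed by expanding the kinetic energy on a fixed ball. Nothing in this subsection uses the spherical shape of $h$.

\subsection*{Reducing the coupling to a finite sum}

Write $x=r^2$, $\beta_j=l_j+\frac12$ and $P_j(x)=P_{n_j}^{(0,\beta_j)}(2x-1)$. A prime on a polynomial denotes $d/dx$. The angular integral $G=\int d\Omega\,Y_3^*Y_1Y_2$ vanishes unless the $l_j$ satisfy the triangle condition and $p=(l_1+l_2-l_3)/2$ is an integer. We assume both.

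For the solid harmonics $H_j=r^{l_j}Y_j$ and any function $F(x)$, we have
\begin{align}
\nabla^2(H_jF)&=H_j\,[4xF''+(4l_j+6)F'],\\
2\nabla(H_1P_1)\cdot\nabla(H_2P_2)&=P_1P_2\nabla^2(H_1H_2)+H_1H_2\,[4l_2P_1'P_2+4l_1P_1P_2'+8xP_1'P_2'] .
\end{align}
The component of $H_1H_2$ along $Y_3$ is $Gx^pH_3$, and $\nabla^2(x^pH_3)=4p(p+\beta_3)x^{p-1}H_3$. For any resonant triad we thus obtain
\begin{equation}\label{eq:general}
T=\frac G2\prod_{j=1}^3\sqrt{2D_j+3}\int_0^1dx\,x^{\beta_3}P_3\,w_{12},
\end{equation}
where
\begin{equation}
\begin{split}
w_{12}={}&\omega_3x^{p-1}\left[4p(p+\beta_3)P_1P_2+4x(l_2P_1'P_2+l_1P_1P_2')+8x^2P_1'P_2'\right]\\
&+\omega_1x^pP_1\left[4xP_2''+(4l_2+6)P_2'\right]+\omega_2x^pP_2\left[4xP_1''+(4l_1+6)P_1'\right].
\end{split}
\end{equation}
Rodrigues' formula~\cite{Szego} reads $x^{\beta_3}P_3=\frac{1}{n_3!}\frac{d^{n_3}}{dx^{n_3}}[x^{\beta_3+n_3}(x-1)^{n_3}]$. Integrating by parts $n_3$ times gives
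\begin{equation}\label{eq:moment}
\int_0^1dx\,x^{\beta_3+k}P_3=\frac{k(k-1)\cdots(k-n_3+1)}{(\beta_3+k+1)_{n_3+1}} .
\end{equation}
This turns Eq.~(\ref{eq:general}) into an explicit sum over the monomials of $w_{12}$.

For daughters in one multiplet, $P_1=P_2=P$ and $w_{12}=2\omega w$. Equation~(\ref{eq:twin}) follows, with
\begin{equation}\label{eq:C}
C=\int_0^1dx\,x^{\beta_3}P_3\,w,\qquad
w=4p(p+\beta_3)x^{p-1}P^2+x^p\left[(12l+6)PP'+8xP'^2+4xPP''\right].
\end{equation}
For $n=0$ we have $P=1$, which gives Eq.~(\ref{eq:surface}). For the last line of Table~\ref{tab}, $P=(15x-13)/2$ and $p=3$. Only the leading monomial $9225x^4$ of $w$ contributes, so $C=9225\times4!/(\frac{19}{2})_5=10496/9177$.

To obtain the gain, note that $P_3(1)=1$ and that the edge moves by $\eta(r=1)$. Hence $\epsilon=2|a_3|\,[\omega(2D'+3)(2l'+1)/4\pi]^{1/2}$. Inserting this into $\Gamma_m=|\kappa a_3|/\chi$ gives Eq.~(\ref{eq:gain}).

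\subsection*{Proof of the theorem}

The first two conditions of Eq.~(\ref{eq:iff}) are necessary for $G\ne0$. They are also sufficient for $G\ne0$ at $m_1=m_2=m'=0$, by Eq.~(\ref{eq:3j}) below. The third condition is necessary by Eq.~(\ref{eq:rule}). It remains to prove that $C>0$ when all three hold.

We call a rational function \emph{positive} if it is nonzero and its expansion at large $x$, in descending powers of $x$, has no negative coefficient. Sums and products of positive functions are positive. So is $1/(x-y)$ for $y\ge0$. We shall show that $w/P_3$ is positive. Recall that the zeros of all the Jacobi polynomials used here are simple and lie in $0<x<1$, and that their leading coefficients are positive~\cite{Szego}.

\emph{Step 1: expanding the square.} Put $\beta=l+\frac12$, $Q_k(x)=P_k^{(0,2\beta)}(2x-1)$ and $\alpha_k=(\frac12)_k/k!$. Then
\begin{equation}\label{eq:lin}
P^2=\sum_{i=0}^nc_i\,Q_{2i},\qquad
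c_i=\frac{2\beta+4i+1}{2\beta+2n+2i+1}\,\alpha_i\,\alpha_{n-i}\,\frac{(\beta+i+1)_n}{(\beta+i+\frac12)_n}>0 .
\end{equation}
This is an instance of a known positivity of linearization coefficients~\cite{Koornwinder}, and it can be derived as follows. First let $\beta=2m$ be a nonnegative integer, $j=n+m$ and $x=\cos^2(\theta/2)$. The Wigner functions are $d^j_{mm}(\theta)=x^mP$ and $d^{\,\beta+k}_{2m,2m}(\theta)=x^{2m}Q_k$. By the Clebsch-Gordan series~\cite{Edmonds} and the Regge symmetry~\cite{Regge}, the coefficient of $Q_k$ in $P^2$ is
\begin{equation}
(2J+1)\begin{pmatrix}j&j&J\\m&m&-2m\end{pmatrix}^2=(2J+1)\begin{pmatrix}n+\beta&n&J\\0&0&0\end{pmatrix}^2,\qquad J=\beta+k .
\end{equation}
The last symbol vanishes for odd $k$. For even $k$ we use~\cite{Edmonds}
\begin{equation}\label{eq:3j}
\begin{pmatrix}a&b&c\\0&0&0\end{pmatrix}^2=\frac{\alpha_{s-a}\,\alpha_{s-b}\,\alpha_{s-c}}{(2s+1)\,\alpha_s},\qquad 2s=a+b+c,
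\end{equation}
which gives Eq.~(\ref{eq:lin}). Both sides of Eq.~(\ref{eq:lin}) are rational functions of $\beta$. They agree at all nonnegative integers, so they also agree at $\beta=l+\frac12$.

\emph{Step 2: comparing the zeros.} For any real $l\ge0$, the function $u=r^lP_n^{(0,l+1/2)}(2r^2-1)$ satisfies
\begin{equation}
\frac{d}{dr}\left[r^2(1-r^2)\frac{du}{dr}\right]+q\,u=0,\qquad q=2\omega^2r^2-l(l+1)(1-r^2),
\end{equation}
with $\omega^2$ given by Eq.~(\ref{eq:spectrum}). Let $u_3$ and $q_3$ belong to the pump. For $k\le2n$, the function $\tilde u=r^{\tilde l}Q_k$ is of the same form, with
\begin{equation}
\tilde l=2l+\tfrac12>l',\qquad\tilde\omega^2+1=(2k+1)(k+2l+\tfrac32)\le(4n+1)(2n+2l+\tfrac32).
\end{equation}
The resonance condition gives $\omega_3^2+1=(4n+2)(2n+2l+2)-3$. Therefore $\omega_3^2-\tilde\omega^2\ge4n+2l-\frac12>0$, and $q_3>\tilde q$ on $0<r<1$. Moreover
\begin{equation}
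\frac{d}{dr}\left[r^2(1-r^2)\left(u_3\frac{d\tilde u}{dr}-\tilde u\frac{du_3}{dr}\right)\right]=(q_3-\tilde q)\,u_3\tilde u .
\end{equation}
Consider an interval between consecutive zeros of $\tilde u$ in $(0,1)$, or between its largest zero and $r=1$. If $u_3$ had no zero inside, we could take both functions positive there. The bracket would then increase strictly, although it is nonnegative at the left end and nonpositive at the right end. So each of these $k$ intervals contains a zero of $u_3$.

We can thus label the zeros $x_1,\dots,x_k$ of $Q_k$ and $y_1,\dots,y_{n'}$ of $P_3$ so that $y_i>x_i$ for $i\le k$. Up to a positive constant,
\begin{equation}
\frac{Q_k}{P_3}=\prod_{i\le k}\left(1+\frac{y_i-x_i}{x-y_i}\right)\prod_{i>k}\frac1{x-y_i},
\end{equation}
which is positive. By Eq.~(\ref{eq:lin}), $P^2/P_3$ is positive.

\emph{Step 3: including the derivatives.} Let $z_i$ be the zeros of $P$. Then $P'/P=\sum_i(x-z_i)^{-1}$ and $P''/P=\sum_{i\ne j}(x-z_i)^{-1}(x-z_j)^{-1}$. By Eq.~(\ref{eq:C}), the expansion of $w/P^2$ has no negative coefficient. Its term in $x^{p-1}$ is the highest, with coefficient
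\begin{equation}
4p(p+\beta_3)+(12l+6)n+8n^2+4n(n-1).
\end{equation}
This vanishes only for $p=n=0$, and in that case $D'\ge2l>2D-2$, contrary to assumption. Hence $w/P_3=(w/P^2)(P^2/P_3)$ is positive, and its leading power is
\begin{equation}
2n+p-1-n'=\tfrac12(2D-2-D')\ge0 .
\end{equation}

\emph{Step 4: dividing by the pump polynomial.} Write $w=P_3E+B$ with polynomials $E$ and $B$, where $\deg B<n'$. The quotient $E$ is the polynomial part of $w/P_3$. By Step 3 it is nonzero and has no negative coefficient, so $E>0$ on $(0,1)$. The remainder $B$ is orthogonal to $P_3$ with the weight $x^{\beta_3}$. We conclude that
\begin{equation}
C=\int_0^1dx\,x^{\beta_3}P_3^2\,E>0 ,
\end{equation}
which proves the theorem. A related use of the zeros of orthogonal polynomials to establish positivity appears in Ref.~\cite{CohnKumar}.

\subsection*{Finding the lowest channels}

All squared frequencies are integers. If $\omega_3=\omega_1+\omega_2$, then $\omega_1\omega_2$ is rational, so the three frequencies are integer multiples of one square root. In particular $\omega_3^2$ is divisible by a square larger than one. A pump with $n_3=0$ is impossible, because then $l_3=\omega_3^2>\omega_1^2+\omega_2^2\ge l_1+l_2$.

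The modes with $n_3\ge1$ and $\omega_3^2\le24$ have $\omega_3^2=3l_3+5$ or $5l_3+14$. Among these values only $8$, $20$ and $24$ contain a square factor, and each requires $\omega_1=\omega_2$.
\begin{itemize}
\item For $\omega_3^2=8$ the pump is $(1,1)$ and both daughters are $(0,2)$. Parity forbids this.
\item For $\omega_3^2=20$ the pump is $(1,5)$ and each daughter is $(1,0)$ or $(0,5)$. Parity forbids two equal daughters. The mixed pair violates Eq.~(\ref{eq:rule}), since $7>2+5-2$.
\item For $\omega_3^2=24$ the pump is $(2,2)$ and both daughters are $(0,6)$. This channel is bright.
\end{itemize}

Now let only the multiplets $(2,2)$ and $(0,6)$ be occupied. The mode $(0,6)$ cannot decay, and $(2,2)$ decays only through Eq.~(\ref{eq:lowest}). The fusion of two phonons gives $\omega^2+1=25$, $55$ or $97$. By Eq.~(\ref{eq:spectrum}), the only products with $n\ge1$ are $(2,2)$ and $(2,8)$, and the second is excluded by Eq.~(\ref{eq:rule}). The system is therefore closed.

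For Table~\ref{tab}, note that $n'+l'+1$ is odd by Eq.~(\ref{eq:dioph}). So $l'$ is even exactly when $d=2n'+1$ is congruent to $1$ modulo $4$. We need $d\ge5$, and $l'\ge0$ requires $(4\omega^2+1)/d\ge(d+1)/2$. For $4\omega^2+1\le81$ this leaves $d=5$ with $4\omega^2+1=25,45,65$, and $d=9$ with $4\omega^2+1=45,81$. The daughters follow from Eq.~(\ref{eq:spectrum}) and $l'\le2l$.

\subsection*{Effect of the cubic deformation}

The deformation adds $\lambda\nabla\cdot(z^3\nabla)$ to $\mathcal{L}$. We consider the perturbed modes $f_1^\lambda$ and $f_3^\lambda$ that reduce to the monopole $f_1$ and to the mode $f_3=f_{210}$ at $\lambda=0$. Reflection in $z$ is equivalent to $\lambda\to-\lambda$. Hence the frequencies are even in $\lambda$, while $T$ and $S$ are odd.

Write $f_1^\lambda=f_1+\lambda v+O(\lambda^2)$. The correction obeys $(5-\mathcal{L})v=\nabla\cdot(z^3\nabla f_1)$, whose right side is a multiple of $z^3$. The eigenvalues of $\mathcal{L}$ on odd polynomials of degree at most three are $1$, $3$ and $8$. So $v$ is a cubic polynomial, plus a possible admixture of the degenerate multiplet $(0,5)$.

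Expand $W=W_0+\lambda W_1+O(\lambda^2)$. The term $W_0$ is an isotropic quadratic polynomial, so $W_0=c_1f_1+c_0$ with constants $c_0$ and $c_1$. Then
\begin{equation}
W=c_1f_1^\lambda+c_0+\lambda(W_1-c_1v)+O(\lambda^2).
\end{equation}
On the deformed cloud, $f_3^\lambda$ is exactly orthogonal to $f_1^\lambda$ and to the constant. Thus $T=\lambda\int d\bm r\,f_3(W_1-c_1v)+O(\lambda^2)$, where the integral is over the unit ball. By Eq.~(\ref{eq:W}), $W_1-c_1v$ is a polynomial of degree at most three plus a function of pure angular momentum $l=5$. Both are orthogonal to $f_3$, which has $D_3=5$ and $l_3=1$. Since $T$ is odd in $\lambda$, we get $T=O(\lambda^3)$. The second part of Eq.~(\ref{eq:gravity}) follows from Eq.~(\ref{eq:recip}) and $S=O(\lambda)$.

\subsection*{Checking the treatment of the edge}

The edge term in Eq.~(\ref{eq:parts}) can be checked by a calculation in which the boundary does not move. Label the fluid elements by their equilibrium positions, and let $\bm\xi$ be their displacement. The kinetic and trap energies are quadratic in $\bm\xi$. The interaction energy is $\frac12\int d\bm r\,h^2/\det(1+\nabla\bm\xi)$, and a linear mode with $\eta=f$ has $\bm\xi=\nabla f/\omega^2$. Let $B_j$ be the Hessian matrix of $f_j$. For two surface daughters, $\operatorname{tr}B_1=\operatorname{tr}B_2=0$, and the cubic part of this energy gives
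\begin{equation}\label{eq:lagr}
T=\frac1{2\omega_1\omega_2\omega_3}\int d\bm r\,h^2\left[2\operatorname{tr}(B_1B_2B_3)+\operatorname{tr}B_3\,\operatorname{tr}(B_1B_2)\right].
\end{equation}
The weight $h^2$ shows that the thin surface layer of a real condensate carries a negligible part of this integral.

Take the unnormalized modes $f_1=f_2^*=\rho^le^{il\varphi}$ in cylindrical coordinates, and a real $f_3$ with $\mathcal{L}f_3=4lf_3$. Put $s=2l-4$, and let $\nabla_\perp^2$ be the Laplacian in the plane normal to $z$. After two integrations by parts, Eq.~(\ref{eq:lagr}) becomes $T=\sqrt l\,(l-1)^2\int d\bm r\,f_3\,(\nabla^2+\nabla_\perp^2)(h^2\rho^s)$. Direct differentiation gives
\begin{align}
(\nabla^2+\nabla_\perp^2)(h^2\rho^s)&=2s^2h^2\rho^{s-2}-(8s+14)h\rho^s+2\rho^s+2\rho^{s+2},\\
(\mathcal{L}-4l)(h\rho^s)&=-s^2h^2\rho^{s-2}+(s-3)h\rho^s-\rho^s,\\
(\mathcal{L}-4l)\rho^{s+2}&=-(s+2)^2h\rho^s-(s+6)\rho^{s+2}.
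\end{align}
The last two lines are orthogonal to $f_3$. Using them to eliminate all terms of the first line in favor of $\rho^{s+2}$, we find $T=8l^{5/2}\int d\bm r\,f_3\,\rho^{2l-2}$. This agrees exactly with Eq.~(\ref{eq:W}), which gives $W=4\sqrt l\,\nabla f_1\cdot\nabla f_2=8l^{5/2}\rho^{2l-2}$.

\end{widetext}

\end{document}
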